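\documentclass[a4paper,UKenglish]{lipics-v2019}

\newcommand{\A}{\mathbf{A}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\0}{\mathbf{O}}
\newcommand{\RE}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mul}{\mathsf{mul}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On the Mortality Problem for Bounded Languages: \newline undecidability in dimension two and with five factors}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{On the Mortality Problem for Bounded Languages}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computability}
\keywords{Mortality problem, matrix equations, linear recurrence sequences, S-unit equations, Hilbert's tenth problem, knapsack problem}

\nolinenumbers
\hideLIPIcs

\begin{document}

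\maketitle

\begin{abstract}
The Mortality Problem for bounded languages asks whether, for given $k\times k$ matrices $A_1,\dots,A_t$, some product $A_1^{m_1}\cdots A_t^{m_t}$ is zero. Bell, Potapov and Semukhin showed that the case $t=3$ is equivalent to the Skolem problem, and that the case $t=4$ is decidable for $2\times2$ matrices that are upper-triangular and rational.

We remove both hypotheses: the case $t=4$ is decidable for all $2\times2$ matrices over algebraic numbers. We then show that no such theorem holds for every $t$. For some fixed $t$ the problem is undecidable for upper-triangular $2\times2$ integer matrices, even if only the last matrix varies. This determines the least dimension in which the problem is undecidable.

Finally, we prove that in a suitable fixed dimension the problem is undecidable for $t=5$. Thus $t=4$ is the only number of factors for which the general problem is not known to be decidable, undecidable, or equivalent to the Skolem problem.
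\end{abstract}

\section{Introduction}

Many questions about linear loops, switched systems and weighted automata ask whether a product of given matrices can take a prescribed value. One of the oldest is the {\sl Mortality Problem}, in which this value is the zero matrix. Paterson proved it undecidable for $3\times3$ integer matrices in 1970 \cite{Pat}. The $2\times2$ case was shown to be undecidable only very recently, by Quartz, Shevchenko, De Sterck and Liu \cite{QSDL}.

This paper concerns the {\sl mortality problem for bounded languages}, in which the order of the factors is prescribed: {\sl given $k\times k$ matrices $A_1,\dots,A_t$, decide whether
\begin{equation}\label{eq:main}
A_1^{m_1}A_2^{m_2}\cdots A_t^{m_t}=\0
\end{equation}
has a solution $m_1,\dots,m_t\in\N$.} Following \cite{BPS}, we call the cases $t=3,4,5$ the ABC-Z, ABCD-Z and ABCDE-Z problems.

The problem is decidable for $t\le2$ over algebraic numbers \cite{BHHKP}. Bell, Potapov and Semukhin \cite{BPS} proved that the ABC-Z problem in dimension $k$ is Turing equivalent to the Skolem problem of depth $k$. By work of Bacik \cite{Bac}, it is therefore decidable for $k\le4$ over algebraic numbers. They also solved the ABCD-Z problem for upper-triangular rational $2\times2$ matrices. For general $2\times2$ matrices they arrived at a four-term S-unit equation and left the problem open. Related equations with three symmetric $2\times2$ matrices are treated in \cite{HNT}.

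On the negative side, Bell, Halava, Harju, Karhum\"aki and Potapov \cite{BHHKP} reduced Hilbert's tenth problem to Equation~(\ref{eq:main}) with large $t$ and $k$. A polynomial equation in $\nu$ unknowns can be expressed with $\nu+2$ factors. So the nine unknowns theorem \cite{Jon} gives undecidability for $t=11$, and the recent five unknowns theorem of Sun and Xie, reported in \cite{Sun}, gives $t=7$. Exponential Diophantine equations are undecidable with three unknowns \cite{Mat79}, but they allow nested exponentiation, which matrix powers cannot express. In dimension two, NP-hardness was proved in \cite{BPS}. The construction of \cite{QSDL} does not apply here, because its products follow a computation step by step and have unboundedly many blocks.

In this paper we prove three results. First, the ABCD-Z problem is decidable for all $2\times2$ matrices over algebraic numbers (Theorem~\ref{thm:abcd}). The four-term equation comes from a M\"obius map, and this allows us to replace it by a three-term one.

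It is natural to hope for decidability in dimension two for every $t$, at least for triangular matrices, whose unrestricted mortality problem is trivial. Our second and main result refutes this. For some fixed $t$ the problem is undecidable for upper-triangular $2\times2$ integer matrices (Theorem~\ref{thm:dim2}). The dimension is optimal, since the case $k=1$ is trivial. It follows that the knapsack problem is undecidable in a finitely generated group of affine maps of $\Q$, whereas it is decidable in the groups $\mathrm{BS}(1,q)$ \cite{LZ}.

Third, the ABCDE-Z problem is undecidable for integer matrices of a fixed dimension (Theorem~\ref{thm:five}). The proof shows that three unknowns suffice for the undecidability of polynomial-exponential equations with fixed bases. We do not settle the ABCD-Z problem in arbitrary dimension.

\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$, $\A$ for the field of algebraic numbers and $\0$ for a zero matrix. The zeroth power of any square matrix is the identity. For a prime $p$, the $p$-adic valuation on $\Q$ is denoted by $v_p$, with $v_p(0)=\infty$. For vectors $\mu$ and $e$ of length $n$ we put $\mu^e=\mu_1^{e_1}\cdots\mu_n^{e_n}$ and $|e|=e_1+\dots+e_n$.

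Let $S$ be a finite set of prime ideals of a number field. An element of the field is an \emph{S-integer} if its valuation is nonnegative at all prime ideals outside $S$. It is an \emph{S-unit} if all these valuations are zero. Our decidability result rests on the following consequence of Baker's theorem.

\begin{theorem}[Gy\H{o}ry \cite{Gy}; see {\cite[Chapter 4]{EG}}]\label{thm:sunit}
Given a number field $K$, a finite set $S$ of its prime ideals and nonzero $\alpha,\beta\in K$, the equation $\alpha x+\beta y=1$ has finitely many solutions in S-units $x,y$, and they can be computed.
\end{theorem}

We also use two standard facts about nonzero $\lambda,\mu,c\in\A$. It is decidable whether $\lambda^n\mu^m=c$ for some $m,n\in\N$ \cite{CLZ}. If $\lambda$ is not a root of unity, then $\lambda^n=c$ has at most one solution $n$, which can be found by comparing heights.

The undecidability results use the next two theorems.

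\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich; see \cite{Mat93}]\label{thm:dprm}
For every recursively enumerable set $\RE\subseteq\N$ there is a polynomial $P$ with integer coefficients such that $a\in\RE$ if and only if $P(a,x_1,\dots,x_\nu)=0$ for some $x\in\N^\nu$. The same holds, for another polynomial, with $\Z^\nu$ in place of $\N^\nu$.
\end{theorem}

\begin{theorem}[Kronecker; see {\cite[Chapter 23]{HW}}]\label{thm:kron}
If $\zeta_0,\dots,\zeta_\nu$ are multiplicatively independent complex numbers of modulus one, then the points $(\zeta_0^m,\dots,\zeta_\nu^m)$, $m\ge1$, are dense in the product of $\nu+1$ unit circles.
\end{theorem}

Scalar equations are turned into mortality by a well-known device (see, e.g., \cite{CHHN}).

\begin{lemma}\label{lem:ends}
Let $A=\mathbf{x}\mathbf{u}^\top$ and $E=\mathbf{v}\mathbf{y}^\top$, where $\mathbf{u}^\top\mathbf{x}\ne0$ and $\mathbf{y}^\top\mathbf{v}\ne0$, and let $M$ be invertible. Then $A^iME^j=\0$ if and only if $i,j\ge1$ and $\mathbf{u}^\top M\mathbf{v}=0$.
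\end{lemma}

\begin{proof}
Positive powers of $A$ and $E$ are nonzero multiples of $A$ and $E$, respectively. The matrices $M$, $AM$ and $ME$ are nonzero, and $AME=(\mathbf{u}^\top M\mathbf{v})\,\mathbf{x}\mathbf{y}^\top$.
\end{proof}

\section{The ABCD-Z problem in dimension two}

We begin with a lemma on a single exponential sequence.

\begin{lemma}\label{lem:nat}
Given $a,b,\lambda\in\A$ such that $a\lambda\ne0$ and $\lambda$ is not a root of unity, it is decidable whether $a\lambda^n+b\in\N$ for some $n\in\N$.
\end{lemma}

\begin{proof}
Let $K$ be a Galois number field containing $a,b,\lambda$, and let $w$ be the number of roots of unity in $K$. We treat each residue class of $n$ modulo $w$ separately, which replaces $(a,\lambda)$ by $(a\lambda^i,\lambda^w)$. After this, for every automorphism $\sigma$ of $K$, the quotient $\sigma(\lambda)/\lambda$ is either $1$ or not a root of unity.

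Suppose that some $\sigma$ moves at least one of $a,b,\lambda$. If $a\lambda^n+b$ is rational, then
\[
a\lambda^n-\sigma(a)\sigma(\lambda)^n=\sigma(b)-b.
\]
If $\sigma(b)\ne b$, Theorem~\ref{thm:sunit} leaves a computable finite set of $n$. Otherwise $(\sigma(\lambda)/\lambda)^n=a/\sigma(a)$. This has at most one solution when $\sigma(\lambda)\ne\lambda$, and none when $\sigma(\lambda)=\lambda$. In all cases we test the remaining candidates.

Now suppose that $a,b,\lambda\in\Q$. If $v_p(\lambda)<0$ for some prime $p$, then $v_p(a\lambda^n+b)<0$ for all $n$ beyond a computable bound. If $\lambda\in\Z$, then both the integrality and the sign of $a\lambda^n+b$ are eventually periodic in $n$, with computable threshold and period.
\end{proof}

\begin{theorem}\label{thm:abcd}
The ABCD-Z problem is decidable for arbitrary $2\times2$ matrices over algebraic numbers.
\end{theorem}

\begin{proof}
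If one of the four matrices is nilpotent, there is a solution. Otherwise each singular matrix has rank one, and its positive powers are nonzero multiples of it. We try all choices of the singular matrices that receive a positive exponent. Up to a nonzero scalar, the product then has the form $M_0R_1M_1\cdots R_sM_s$, where $R_i=\mathbf{v}_i\mathbf{u}_i^\top$ and each $M_i$ is a product of powers of invertible matrices. It is zero exactly when $\mathbf{u}_i^\top M_i\mathbf{v}_{i+1}=0$ for some $1\le i<s$. Such an $M_i$ consists of at most two powers. So it suffices to decide whether
\[
\mathbf{u}^\top B^mC^n\mathbf{v}=0
\]
has a solution, where $\mathbf{u},\mathbf{v}$ are nonzero and $B,C$ are invertible (possibly the identity).

Let $p$ and $q$ be the points of the projective line given by $\mathbf{v}$ and by the kernel of $\mathbf{u}^\top$. The equation says that $C^np=B^{-m}q$, so we must decide whether two orbits meet. Every M\"obius map over $\A$ is effectively conjugate to $x\mapsto\lambda x$ or to $x\mapsto x+1$. Hence each orbit is either a computable finite set or the image under a computable M\"obius map of one of the sets
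\[
\N\qquad\text{or}\qquad\lambda^\N=\{\lambda^n:n\in\N\},\quad\text{$\lambda\neq 0$ not a root of unity}.
\]
Membership in these sets is decidable, so we may assume that both orbits are infinite. It remains to decide whether $h(x)\in Y$ for some $x\in X$, where $X,Y$ are sets as above and
\[
h(x)=\frac{ax+b}{cx+d},\qquad ad-bc\ne0.
\]
We may exchange $X$ and $Y$ by inverting $h$. Let $K$ be a Galois number field containing all the data. We will use the identity
\begin{equation}\label{eq:det}
(cx+d)\bigl(a-c\,h(x)\bigr)=ad-bc.
\end{equation}

\textbf{Case (1):} $X=\lambda^\N$ and $cd\ne0$. Here $Y$ is $\N$ or $\mu^\N$. Choose $S$ so that all nonzero numbers among $a,b,c,d,ad-bc,\lambda,\mu$ are S-units. If $x\in X$ and $h(x)\in Y$, then both factors in Equation~(\ref{eq:det}) are S-integers, so $y=cx+d$ is an S-unit. Theorem~\ref{thm:sunit}, applied to $y/d-cx/d=1$, leaves a computable finite set of $x$, which we test.

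\textbf{Case (2):} $X=\lambda^\N$ and $cd=0$. Then $h(\lambda^n)=a'\lambda^{\pm n}+b'$ with $a'\ne0$. If $Y=\N$, we apply Lemma~\ref{lem:nat}. If $Y=\mu^\N$, the equation $\mu^m=a'\lambda^{\pm n}+b'$ is solved by Theorem~\ref{thm:sunit} when $b'\ne0$, and is a multiplicative equation when $b'=0$.

\textbf{Case (3):} $X=Y=\N$. Scale the coefficients so that one of them is $1$. If an automorphism $\sigma$ of $K$ moves a coefficient, then the conjugate map $h^\sigma$ differs from $h$. Every solution $x$ satisfies $h(x)=h^\sigma(x)$, which leaves at most two candidates. Otherwise we may rescale so that $a,b,c,d\in\Z$. If $c\ne0$, then $cx+d$ divides $ad-bc$ by Equation~(\ref{eq:det}), which bounds $x$. If $c=0$, we have a linear Diophantine equation.
\end{proof}

\begin{remark*}
When $X=\lambda^\N$ and $Y=\mu^\N$, one could instead appeal to the effective results on curves in tori \cite{BEGP}. With five factors a new difficulty appears. For Gaussian integers $a,b,\alpha,\beta$, the condition $a\alpha^\ell-b\beta^n\in\Z$ can be expressed by two instances of ABCDE-Z in dimension two. It says that $\im(a\alpha^\ell)=\im(b\beta^n)$, and we know of no general effective method for equations between two binary recurrences with nonreal roots.
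\end{remark*}

\section{Undecidability in dimension two}

A product of triangular $2\times2$ matrices gives us only one equation, and each exponent is used only once in it. We first find an undecidable system suited to this restriction. We then merge its equations into one, and finally force many loops to be repeated the same number of times.

\begin{definition}[Coin system]
Let $e=(e_1,\dots,e_n)$ be a vector of unknowns. A \emph{fixed term} is an expression $c\,\mu^e$, where $c$ is a nonzero integer and $\mu$ is a vector of positive integers. A \emph{free term} is an expression $c\,b\,\mu^e$, where in addition $c>0$ and $b$ is a further unknown. A \emph{coin system} is a system $E_1=\dots=E_J=0$ in which each $E_h$ is a sum of terms and no unknown $b$ occurs in more than one term. All unknowns range over $\N$.
\end{definition}

In other words, each equation asks whether an amount can be paid in coins, where the amount and the denominations depend on $e$.

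\begin{lemma}\label{lem:coin}
For every recursively enumerable set $\RE\subseteq\N$ there is a coin system that has a solution with $e_1=a$ if and only if $a\in\RE$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:dprm} to the set $\{2^a:a\in\RE\}$, substitute $x_j=(y_j-1)/4$, clear denominators and square. This gives an integer polynomial $P$, nonnegative at all real points, such that $a\in\RE$ if and only if $P(2^a,y_1,\dots,y_\nu)=0$ for some positive integers $y_j\equiv1\pmod4$. Let $d\ge1$ bound its total degree. Choose $c\ge2$ such that $2^c$ exceeds the sum of the absolute values of its coefficients.

Take $e=(a,s,f_1,\dots,f_\nu)$ and abbreviate $H=2^{a+s}$, $N=2^cH^d$ and $z_j=5^{f_j}$. Consider the coin system
\begin{align}
b_jN+b'_jz_j+1-Hz_j&=0\qquad(j=1,\dots,\nu),\label{eq:small}\\
b_0N-(z_1\cdots z_\nu)^d\,P(2^a,z_1^{-1},\dots,z_\nu^{-1})&=0.\label{eq:poly}
\end{align}

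Given a solution, put $y_j=H-b'_j$. Equation~(\ref{eq:small}) says that $y_jz_j=1+b_jN$. Hence $1\le y_j\le H$ and $y_j\equiv z_j^{-1}\pmod N$. In particular, $y_j\equiv1\pmod4$. By Equation~(\ref{eq:poly}), $N$ divides $P(2^a,y)$. But $|P(2^a,y)|<2^cH^d=N$, so $P(2^a,y)=0$ and $a\in\RE$.

Conversely, let $P(2^a,y)=0$ with positive $y_j\equiv1\pmod4$. Choose $s$ so that all $y_j\le H$. Modulo a power of two, the powers of $5$ run through all residues congruent to $1$ modulo $4$. So we can choose $f_j$ with $y_jz_j\equiv1\pmod N$. Then $b_j=(y_jz_j-1)/N$ and $b'_j=H-y_j$ solve Equation~(\ref{eq:small}). The integer subtracted in Equation~(\ref{eq:poly}) is nonnegative and divisible by $N$, which gives $b_0$.
\end{proof}

The next lemma replaces a coin system by a single expression.

\begin{lemma}\label{lem:merge}
Given a coin system $E_1=\dots=E_J=0$, choose distinct primes $q_1,\dots,q_J$ larger than all entries of the vectors $\mu$ and than the sum of all $|c|$. Put
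\[
\Pi=\sum_{h=1}^J\frac{E_h}{q_h^{1+|e|}}.
\]
If, for some values of the unknowns, $\Pi$ is an integer and $\Pi<1$, then $E_1=\dots=E_J=0$.
\end{lemma}

\begin{proof}
Let $N_h=q_h^{1+|e|}$. Free terms are nonnegative, so $E_h>-N_h$ by the choice of $q_h$. The $N_h$ are pairwise coprime and $\Pi$ is an integer, so $N_h$ divides $E_h$ for every $h$. Thus each $E_h/N_h$ is a nonnegative integer, and their sum is less than $1$.
\end{proof}

We can now prove the main result. As in Minsky's encoding \cite{Min}, counters are stored as exponents of primes. Valuations are also used to detect wrong steps in \cite{QSDL}, where an error is made permanent by non-triangular maps. Here all errors are detected in one final sum.

\begin{theorem}\label{thm:dim2}
For every recursively enumerable set $\RE\subseteq\N$ there are upper-triangular matrices $A_1,\dots,A_{t-1}\in\Z^{2\times2}$ and a computable sequence of upper-triangular matrices $Z_a\in\Z^{2\times2}$ such that $a\in\RE$ if and only if
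\[
A_1^{m_1}\cdots A_{t-1}^{m_{t-1}}Z_a^{m_t}=\0
\]
has a solution in $\N$. In particular, for some fixed $t$ the mortality problem for bounded languages is undecidable for upper-triangular $2\times2$ integer matrices.
\end{theorem}

\begin{proof}
Take the coin system of Lemma~\ref{lem:coin} and expand the expression of Lemma~\ref{lem:merge} as
\[
\Pi=\sum_{i=1}^r c_i\ell_i\rho_i^{\,e}.
\]
Here $c_i$ is a nonzero rational, $\rho_i=(\rho_{i1},\dots,\rho_{in})$ is a vector of positive rationals, and $\ell_i$ is either $1$ or an unknown that occurs nowhere else.

\textbf{The constants.} Choose distinct \emph{control primes} $p_{ij}$ and $w_j$, for $0\le i\le r$ and $1\le j\le n$, with $w_j>p_{ij}$. We take them different from the $q_h$ and from all primes in the numerators and denominators of the $c_i$ and $\rho_{ij}$. Let $G$ be their product and let $\varphi$ be Euler's function. Put
\[
L=r+2,\qquad\Lambda=L\,\varphi(G^L),\qquad U_{ij}=p_{ij}^{\Lambda},\qquad W_j=w_j^{\Lambda},
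\]
and write $U_i=(U_{i1},\dots,U_{in})$ and $W=(W_1,\dots,W_n)$. For distinct control primes $p,p'$ we have
\begin{equation}\label{eq:euler}
(p')^{\Lambda}\equiv1\pmod{p^L}.
\end{equation}
There will be $r+1$ tests. Test $i$ concerns the set of primes
\[
\T_i=\{p_{i-1,j},\,w_j:1\le j\le n\}\quad(1\le i\le r),\qquad\T_{r+1}=\{p_{r1}\}.
\]
Let $\kappa_i$ be the divisor of $G^L$ with $v_p(\kappa_i)=i$ for $p\in\T_i$ and $v_p(\kappa_i)=L$ for all other control primes $p$. Note that $i<L$. Put $\kappa=\kappa_1+\dots+\kappa_{r+1}$.

\textbf{The program.} The matrices
\[
\mul(\alpha)=\begin{pmatrix}\alpha&0\\0&1\end{pmatrix}\quad\text{and}\quad\add(\beta)=\begin{pmatrix}1&\beta\\0&1\end{pmatrix}
\]
send a row vector $(\gamma,\Sigma)$ to $(\alpha\gamma,\Sigma)$ and to $(\gamma,\Sigma+\beta\gamma)$, respectively. We regard them as instructions. A star marks an instruction that may be repeated any number of times. On input $a$, we start with $(\gamma,\Sigma)=(1,\kappa)$ and proceed as follows.
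\begin{description}
\item[Round $0$:] $\add(G^L)^*$, and then $\mul(U_{0j})^*$ for $j=1,\dots,n$.
\item[Round $i$, for $i=1,\dots,r$:]\mbox{}\\
(a) $\mul(\rho_{ij}W_j/U_{i-1,j})^*$ for $j=1,\dots,n$;\\
(b) $\add(G^{2L}c_i)$, starred if $\ell_i$ is an unknown;\\
(c) $\mul\bigl(U_{ij}/(\rho_{ij}W_j)\bigr)^*$ for $j=1,\dots,n$;\\
(d) $\add(-\kappa_i)$, which is test $i$.
\item[Round $r+1$:] $\mul(U_{r1}^{-a})$, and then $\add(-\kappa_{r+1})$, which is test $r+1$.
\end{description}
A run is \emph{accepting} if it ends with $\Sigma=0$. We claim that an accepting run exists if and only if $a\in\RE$.

Let $m_0\in\N$ and $y_0\in\N^n$ be the numbers of repetitions in round $0$. Let $x_i\in\N^n$, $\ell_i\in\N$ and $y_i\in\N^n$ be those in steps (a), (b) and (c) of round $i$. Denote by $\delta_i$ the value of $\gamma$ in step (b) of round $i$, and by $\gamma_i$ its value at test $i$. The run is accepting exactly when
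\begin{equation}\label{eq:accept}
G^Lm_0+G^{2L}\sum_{i=1}^rc_i\ell_i\delta_i=\sum_{i=1}^{r+1}\kappa_i(\gamma_i-1).
\end{equation}

Put $e=y_0$. We say that test $i$ is \emph{passed} if $v_p(\gamma_i)=0$ for all $p\in\T_i$. For $i\le r$ we have
\[
v_{p_{i-1,j}}(\gamma_i)=\Lambda\,(y_{i-1,j}-x_{ij}),\qquad v_{w_j}(\gamma_i)=\Lambda\sum_{i'=1}^{i}(x_{i'j}-y_{i'j}).
\]
By induction, tests $1,\dots,i$ are all passed if and only if $x_{i'}=y_{i'}=e$ for $1\le i'\le i$. In that case $\delta_i=W^e\rho_i^{\,e}$ and $\gamma_i=U_i^e$. If the first $r$ tests are passed, then the last one is passed if and only if $e_1=a$, and then $\gamma_{r+1}=\prod_{j\ge2}U_{rj}^{e_j}$. Together with Equation~(\ref{eq:euler}), this shows for every $i\le r+1$ that
\begin{equation}\label{eq:passed}
\text{if tests $1,\dots,i$ are passed, then }\ \gamma_i\in\N,\quad1\le\gamma_i\le W^e,\quad G^L\mid\kappa_i(\gamma_i-1).
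\end{equation}

\textbf{Step 1: in an accepting run, $v_p(\gamma)\ge0$ at all times for every control prime $p$.}
Let $d$ be the minimum of $v_p(\gamma)$ during the run, and suppose that $d<0$. All values of $v_p(\gamma)$ are multiples of $L$, so $d\le-L$. The valuation at $w_j$ decreases only in steps (c). The valuation at $p_{i-1,j}$, for $i\le r$, decreases only in step (a) of round $i$. Among the $p_{rj}$, only the valuation at $p_{r1}$ can decrease, and only in the last round. In each case it does not increase again before a test that concerns this prime. Hence there is a test $i$ with $p\in\T_i$ and $v_p(\gamma_i)=d$. Take the first such test.

We have $v_p(\kappa_i\gamma_i)=d+i<0$. Every other summand of Equation~(\ref{eq:accept}), with the brackets expanded, has larger valuation:
\begin{itemize}
\item $G^Lm_0$ and the numbers $\kappa_{i'}$ are integers;
\item $G^{2L}c_{i'}\ell_{i'}\delta_{i'}$ has valuation at least $d+2L$;
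\item $\kappa_{i'}\gamma_{i'}$ has valuation at least $d+i+1$ if $i'>i$ or $p\notin\T_{i'}$, because then $v_p(\kappa_{i'})>i$;
\item $\kappa_{i'}\gamma_{i'}$ has valuation at least $d+L$ if $i'<i$ and $p\in\T_{i'}$, because then $v_p(\gamma_{i'})>d$.
\end{itemize}
This contradicts Equation~(\ref{eq:accept}).

\textbf{Step 2: an accepting run passes all tests.}
Suppose that test $i$ is the first to fail. By Step 1, $v_p(\gamma_i)>0$ for some $p\in\T_i$, so $\kappa_i(\gamma_i-1)$ has valuation exactly $i$ at $p$. The earlier summands on the right of Equation~(\ref{eq:accept}) have valuation at least $L$ by (\ref{eq:passed}). By Step 1, the later ones have valuation at least $i+1$, and the left side has valuation at least $L$. This is again a contradiction.

\textbf{Step 3: proof of the claim.}
For a run that passes all tests, $e_1=a$ and Equation~(\ref{eq:accept}) reads
\begin{equation}\label{eq:final}
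G^Lm_0+G^{2L}W^e\,\Pi=Y,\qquad\text{where }Y=\sum_{i=1}^{r+1}\kappa_i(\gamma_i-1).
\end{equation}
By (\ref{eq:passed}), $Y$ is a multiple of $G^L$ and $0\le Y<L\,G^LW^e\le G^{2L}W^e$.

If a run is accepting, then it passes all tests, so $G^{2L}W^e\,\Pi$ is an integer and $\Pi<1$. The denominator of $\Pi$ is a product of the primes $q_h$, which do not divide $GW^e$. Hence $\Pi$ is an integer. By Lemma~\ref{lem:merge} the coin system has a solution with $e_1=a$, so $a\in\RE$.

Conversely, if $a\in\RE$, take a solution of the coin system with $e_1=a$. It determines $e$ and the $\ell_i$, and gives $\Pi=0$. The run with all $x_i$ and $y_i$ equal to $e$ and with $m_0=Y/G^L$ satisfies Equation~(\ref{eq:final}). This proves the claim.

\textbf{The matrices.} The product of the instructions of rounds $0,\dots,r$ has the form $g_0M_1^{n_1}g_1\cdots M_s^{n_s}g_s$. Here the $M_i$ are the starred instructions, and each $g_i$ is a fixed, possibly empty, product of unstarred ones. Let $h_i=g_0\cdots g_{i-1}$ and $B_i=h_iM_ih_i^{-1}$. Then this product equals $B_1^{n_1}\cdots B_s^{n_s}h_{s+1}$. All these matrices are invertible and have second row $(0,1)$. Define $\beta_a\in\Q$ by
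\[
h_{s+1}\,\mul(U_{r1}^{-a})\,\add(-\kappa_{r+1})\begin{pmatrix}0\\1\end{pmatrix}=\begin{pmatrix}\beta_a\\1\end{pmatrix}.
\]
The final value of $\Sigma$ is
\begin{equation}\label{eq:scalar}
(1,\kappa)\,B_1^{n_1}\cdots B_s^{n_s}\begin{pmatrix}\beta_a\\1\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:ends}, it can be made zero if and only if Equation~(\ref{eq:main}) is solvable for the list
\[
\begin{pmatrix}1&\kappa\\0&0\end{pmatrix},\ B_1,\ \dots,\ B_s,\ \begin{pmatrix}0&\beta_a\\0&1\end{pmatrix}.
\]
Only the last matrix depends on $a$. Multiplying each matrix by a positive integer clears the denominators without changing the solutions.
\end{proof}

The same construction applies to equations with an invertible right-hand side.

\begin{corollary}\label{cor:knap}
There are fixed invertible upper-triangular matrices $C_1,\dots,C_t\in\Q^{2\times2}$ with second row $(0,1)$ for which it is undecidable, given $\beta\in\Q$, whether $C_1^{m_1}\cdots C_t^{m_t}=\add(\beta)$ has a solution in $\N$.
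\end{corollary}

\begin{proof}
Let $\RE$ be nonrecursive and put $B'_i=\add(\kappa)B_i\,\add(-\kappa)$. Expression~(\ref{eq:scalar}) is the upper-right entry of
\[
M=(B'_1)^{n_1}\cdots(B'_s)^{n_s}\,\add(\kappa+\beta_a).
\]
Let $\alpha_i$ be the upper-left entry of $B_i$. The matrix $M$ is diagonal if and only if $\mul(\alpha_1^{-1})^{n'_1}\cdots\mul(\alpha_s^{-1})^{n'_s}M$ is the identity for some $n'_i\in\N$. So we take the matrices $\mul(\alpha_i^{-1})$ followed by the matrices $B'_i$, and $\beta=-\kappa-\beta_a$.
\end{proof}

The numbers $\beta$ used here have denominators composed of finitely many fixed primes. So all the matrices lie in one finitely generated group of affine maps of $\Q$, and this group has an undecidable knapsack problem.

\section{The ABCDE-Z problem}

In this section we encode any number of Diophantine unknowns in two exponents $m$ and $n$. The $m$-th powers of independent rotations provide arbitrary small angles. The $n$-th powers then test whether $n/m$ times each angle is close to a multiple of $2\pi$. The use of the sine to enforce integrality goes back to Richardson \cite{Ric}. Oscillating recurrences have also been used to prove the undecidability of full first-order theories \cite{KNO}.

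Fix a recursively enumerable set $\RE$ and a polynomial $P(a,x_1,\dots,x_\nu)$ that defines it with $x\in\Z^\nu$, as in Theorem~\ref{thm:dprm}. Let $d\ge1$ bound the degree of $P$ in $x$, and put
\[
Q(a,\xi_0,\dots,\xi_\nu)=\xi_0^d\,P(a,\xi_1/\xi_0,\dots,\xi_\nu/\xi_0).
\]
Choose an integer polynomial $h=h(a)$ which, for all $a\in\N$, is at least $1$ and at least the sum of the absolute values of the coefficients of $Q(a,\cdot)$. Then
\begin{equation}\label{eq:lip}
|Q(a,\xi)-Q(a,\eta)|\le dhR^{d-1}\max_j|\xi_j-\eta_j|\qquad\text{for }\xi,\eta\in[-R,R]^{\nu+1}.
\end{equation}
Let $\varpi_0,\dots,\varpi_\nu$ be Gaussian primes lying over distinct rational primes congruent to $1$ modulo $4$. The numbers $\zeta_j=\varpi_j/\overline{\varpi}_j$ have modulus one, and they are multiplicatively independent by unique factorisation. For integers $m,n\ge1$ define
\begin{gather*}
N=\frac nm,\qquad\xi_j=N\im\zeta_j^m,\qquad R=2+\sum_{j=0}^\nu\xi_j^2,\qquad
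\Delta=\sum_{j=0}^\nu\Bigl(N^2|\zeta_j^m-1|^4+|\zeta_j^n-1|^2\Bigr),\\
\Phi(a,m,n)=(\xi_0-6)^2+Q(a,\xi)^2+(3dhR^d)^2\Delta.
\end{gather*}

\begin{lemma}\label{lem:rot}
For $a\in\N$, we have $a\in\RE$ if and only if there are $m,n\ge1$ with $m\mid n$ and $\Phi(a,m,n)<1$.
\end{lemma}

\begin{proof}
Suppose that $m\mid n$ and $\Phi<1$. Write $\zeta_j^m=e^{i\theta_j}$ with $|\theta_j|\le\pi$. Since $N$ is an integer, $\zeta_j^n=e^{iN\theta_j}$. Let $x_j$ be an integer nearest to $N\theta_j/(2\pi)$. For $|\theta|\le\pi$ we have $|\sin\theta-\theta|\le\theta^2/2$ and $|\theta|\le2|e^{i\theta}-1|$. Therefore
\begin{align*}
|\xi_j-2\pi x_j|&\le N|\sin\theta_j-\theta_j|+|N\theta_j-2\pi x_j|\\
&\le2N|\zeta_j^m-1|^2+2|\zeta_j^n-1|\ \le\ 3\sqrt\Delta\ <\ \frac1{dhR^d}\ \le\ \frac12.
\end{align*}
As $|\xi_0-6|<1$, this forces $x_0=1$. Both $\xi$ and $2\pi x$ lie in $[-R,R]^{\nu+1}$, so Inequality~(\ref{eq:lip}) gives
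\[
(2\pi)^d\,|P(a,x_1,\dots,x_\nu)|=|Q(a,2\pi x)|<|Q(a,\xi)|+1<2.
\]
The integer $P(a,x_1,\dots,x_\nu)$ must be zero, so $a\in\RE$.

Conversely, let $P(a,x_1,\dots,x_\nu)=0$ and put $x_0=1$. For each integer $N\ge1$, Theorem~\ref{thm:kron} gives $m\ge1$ such that $\zeta_j^m=e^{i\theta_j}$ with $|\theta_j-2\pi x_j/N|<N^{-2}$ for all $j$. Put $n=Nm$ and let $N\to\infty$. Then $\xi_j\to2\pi x_j$, $\zeta_j^n\to1$ and $N^2|\zeta_j^m-1|^4=O(N^{-2})$. Thus $R$ stays bounded, $\Delta\to0$, and $\Phi\to(2\pi-6)^2<1$.
\end{proof}

One more unknown expresses both conditions of Lemma~\ref{lem:rot}, as in the relation-combining method of Matiyasevich and Robinson \cite{MR}. We then pass to matrices by direct sums and Kronecker products, as in \cite{BHHKP}.

\begin{theorem}\label{thm:five}
For every recursively enumerable set $\RE\subseteq\N$ there are $k$, matrices $B,C,D,E\in\Z^{k\times k}$ and a computable sequence $A_a\in\Z^{k\times k}$ such that $a\in\RE$ if and only if
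\[
A_a^{m_1}B^{m_2}C^{m_3}D^{m_4}E^{m_5}=\0
\]
has a solution in $\N$. The matrices $B,C,D$ are nonsingular and commute. In particular, the ABCDE-Z problem is undecidable for integer matrices of some fixed dimension.
\end{theorem}

\begin{proof}
Choose a positive integer $q$ such that all $\alpha_j=q\zeta_j$ are Gaussian integers. Since $|\zeta-1|^2=2-2\re\zeta$ when $|\zeta|=1$, the expression $1-\Phi$ is an integer polynomial in $a$, $n/m$, $\re\zeta_j^m$, $\im\zeta_j^m$ and $\re\zeta_j^n$. Let $g$ be its total degree. Then
\[
\Psi=(m\,q^{m+n})^g\,(1-\Phi)
\]
is an integer polynomial in
\begin{equation}\label{eq:atoms}
a,\quad m,\quad n,\quad q^m,\quad q^n,\quad\re\alpha_j^m,\quad\im\alpha_j^m,\quad\re\alpha_j^n.
\end{equation}
In particular, it takes integer values. Put
\[
F(a,m,n,z)=mz-n(m\Psi-1).
\]
Let $m,n\ge1$. If $F=0$ for some $z\in\N$, then $n=m(n\Psi-z)$ and $m\Psi\ge1$, so $m\mid n$ and $\Phi<1$. If $m\mid n$ and $\Phi<1$, then $z=(n/m)(m\Psi-1)$ lies in $\N$ and gives $F=0$. By Lemma~\ref{lem:rot},
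\begin{equation}\label{eq:three}
a\in\RE\iff F(a,m+1,n+1,z)=0\ \text{ for some }m,n,z\in\N.
\end{equation}

Call a function on $\N^3$ \emph{representable} if it equals $\mathbf{u}^\top B^mC^nD^z\mathbf{v}$ for integer vectors $\mathbf{u},\mathbf{v}$ and commuting nonsingular integer matrices $B,C,D$. Direct sums and Kronecker products show that the representable functions form a ring. This ring contains the integer constants, $z$, and all functions in (\ref{eq:atoms}) other than the parameter $a$, because they are entries of powers of
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad(q),\qquad\begin{pmatrix}\re\alpha_j&-\im\alpha_j\\\im\alpha_j&\re\alpha_j\end{pmatrix}.
\]
Hence $F=\sum_ia^iF_i(m,n,z)$ with representable $F_i$. Take the direct sum of their representations, multiply the $i$-th block of $\mathbf{u}$ by $a^i$, and replace $\mathbf{v}$ by $BC\mathbf{v}$. We obtain
\[
F(a,m+1,n+1,z)=\mathbf{u}_a^\top B^mC^nD^z\mathbf{v},
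\]
where only $\mathbf{u}_a$ depends on $a$. For each $a$ the left side is nonconstant in $z$, so $\mathbf{u}_a$ and $\mathbf{v}$ are nonzero. The theorem follows from (\ref{eq:three}) and Lemma~\ref{lem:ends} with $A_a=\mathbf{u}_a\mathbf{u}_a^\top$ and $E=\mathbf{v}\mathbf{v}^\top$.
\end{proof}

In \cite{BPS} a sequence $\mathbf{u}^\top M_1^{m_1}\cdots M_n^{m_n}\mathbf{v}$ with $k\times k$ matrices is called an $n$-LRS of depth $k$, and the existence of a zero is shown to be NP-hard for depth $2$. The proofs of Theorems~\ref{thm:dim2} and~\ref{thm:five} give the following.

\begin{corollary}
The existence of a zero is undecidable for integer $n$-LRSs of depth $2$, for some fixed $n$. It is also undecidable for integer $3$-LRSs of some fixed depth.
\end{corollary}

\begin{remark*}
Padding with identity matrices extends Theorem~\ref{thm:five} to every $t\ge5$. The case $t=4$ in arbitrary dimension remains open. An algorithm for it would decide the solvability in $\N$ of polynomial equations in two unknowns. It would also decide the Positivity Problem for integer linear recurrence sequences, through the equation $u_m+n+1=0$. Both are long-standing open problems.
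\end{remark*}

\begin{remark*}
The number $t$ in Theorem~\ref{thm:dim2} and the dimension $k$ in Theorem~\ref{thm:five} depend on the size of the polynomial in Theorem~\ref{thm:dprm}, and we have not tried to make them small. By Theorem~\ref{thm:abcd}, the least $t$ for which the problem is undecidable in dimension two is at least $5$. We do not know its value.
\end{remark*}

\end{document}
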